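\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ph}{\mathrm{x}^\ast}
\newcommand{\un}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the non-trapping resolvent estimate\\ for potentials with Coulomb singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
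\maketitle

\begin{abstract}
Castella, Jecko and Knauf proved that the resolvent of a semiclassical Schr\"odinger operator with Coulomb singularities is $O(h^{-1})$, in the Agmon--H\"ormander spaces, exactly when the classical motion is non-trapping. Their argument lifts the quantum problem to $\R^4$ and follows wave functions through collisions. We give a short proof that does neither. Sufficiency rests on one integration by parts, applied near the singularities and near infinity. For necessity, we only propagate along collision-free trajectories, which are dense. The proof allows attractive singularities in every dimension $d\geq3$, rather than only for $d=3$.

\vspace{2mm}
\noindent
{\bf Keywords:} resolvent estimates, Coulomb singularities, non-trapping condition, virial identity, semiclassical measures.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction.}

It has been known since the late eighties that, for a smooth long-range potential, the semiclassical resolvent has size $h^{-1}$ near a positive energy if and only if all classical particles of that energy escape to infinity \cite{gm,rt,w1,w2}. The potentials of molecular physics, however, have Coulomb singularities. For repulsive ones, which a classical particle never reaches, the bound was obtained in \cite{kmw}. An attractive one can be reached in finite time. Wang \cite{w3} treated a single singularity under a global virial hypothesis, and Castella, Jecko and Knauf \cite{cjk} established the full equivalence, in dimension $3$ if some singularity is attractive.

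The proof in \cite{cjk} depends on a description of quantum collisions. Such descriptions were given by G\'erard and Knauf \cite{gk} and by Keraani \cite{ke}, through the Kustaanheimo--Stiefel transform. Lohr \cite{lo} recently gave one for eigenfunctions of the exact Coulomb operator, through the Moser--Fock map. Our purpose is to show that the equivalence requires no result of this kind.

\subsection{The operator.}

Let $d\geq3$, let $\cS=\{s_1,\dots,s_{N'}\}\subset\R^d$, and put $\hat M=\R^d\setminus\cS$ and $R_0=1+\max_j|s_j|$. The potential $V\in C^\infty(\hat M;\R)$ satisfies, for some $\rho\in\,]0;1]$,
\begin{equation}\label{decay}
|V(x)|+|x|\,|\nabla V(x)|\ \leq\ C|x|^{-\rho}\qquad\text{for }|x|\geq R_0 .
\end{equation}
(In \cite{cjk}, the higher derivatives are also required to decay.) Near each $s_j$,
\begin{equation}\label{sing}
V(x)\ =\ \frac{f_j(x)}{|x-s_j|}+W_j(x),\qquad f_j,W_j\in C^\infty(\R^d;\R),\quad f_j(s_j)\neq0 .
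\end{equation}
The singularity is {\em attractive} if $f_j(s_j)<0$ and {\em repulsive} otherwise. Fix $h_\ast\in\,]0;1[$. By Hardy's inequality
$\||x-s_j|^{-1}u\|\leq\frac{2}{d-2}\|\nabla u\|$, the operator
\[P(h)=-h^2\Delta+V,\qquad h\in\,]0;h_\ast],\]
is self-adjoint in $\rL^2(\R^d)$ with domain $\rH^2(\R^d)$. We write $R(z;h)=(P(h)-z)^{-1}$.

\subsection{The spaces.}

We denote by $\|\cdot\|_\Omega$ the norm of $\rL^2(\Omega)$, and omit $\Omega$ when it is $\R^d$. Let $c_0=\{|x|\leq1\}$ and $c_k=\{2^{k-1}<|x|\leq2^k\}$ for $k\geq1$. The spaces $\rB$ and $\rB^\ast$ are defined by the norms
\[\|v\|_{\rB}=\sum_{k\geq0}2^{k/2}\|v\|_{c_k},\qquad
\|u\|_{\rB^\ast}=\sup_{k\geq0}2^{-k/2}\|u\|_{c_k}.\]
Thus $|\langle u,v\rangle|\leq\|u\|_{\rB^\ast}\|v\|_{\rB}$ and $\|u\|_{\rB^\ast}\leq\|u\|\leq\|u\|_{\rB}$.

\subsection{Broken trajectories and non-trapping.}\label{broken}

Let $p(x,\xi)=|\xi|^2+V(x)$ on $T^\ast\hat M$, with Hamilton field $H_p=\{p,\cdot\}$, and let $\pi_x(x,\xi)=x$. The maximal integral curve $\phi^t(\ph)=(x(t),\xi(t))$ of $H_p$ through $\ph$ is defined on an interval $]T^-(\ph);T^+(\ph)[$. A finite endpoint $T$ is a {\em collision time}: the particle falls on an attractive singularity. As in \cite{cjk}, the motion is then continued by reflection,
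\begin{equation}\label{reflect}
x(T+t)=x(T-t),\qquad \xi(T+t)=-\xi(T-t),
\end{equation}
and likewise at any further collision. This defines the {\em broken trajectory} of $\ph$. The symbol $p$ is {\em non-trapping} at energy $\lambda$ if $|x(t)|\to\infty$, both as $t\to+\infty$ and as $t\to-\infty$, on every broken trajectory in $p^{-1}(\lambda)$.

If $T^-$ and $T^+$ are both finite, the broken trajectory is periodic, by \eqref{reflect}. Hence non-trapping at energy $\lambda$ implies that
\begin{equation}\label{tail}
\text{\em each $\ph\in p^{-1}(\lambda)$ escapes to infinity without collision in at least one time direction.}
\end{equation}

\subsection{Result and overview.}

\begin{theorem}\label{main}
Let $d\geq3$, assume \eqref{decay} and \eqref{sing}, and let $I_0\subset\,]0;+\infty[$ be an open interval. The two statements below are equivalent.
\begin{enumerate}
\item The symbol $p$ is non-trapping at every energy in $I_0$.
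\item For every compact interval $I\subset I_0$ there is a constant $C$ such that
\begin{equation}\label{bound}
\|R(z;h)\|_{\rB\to\rB^\ast}\ \leq\ C\,h^{-1}\qquad
\text{for }\ \re z\in I,\ \ \im z\neq0,\ \ h\in\,]0;h_\ast].
\end{equation}
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{cjk}, whose proof is the only one we know of in the attractive case.

For ``$2\Rightarrow1$'' we use, as \cite{cjk} does, Wang's method \cite{w1,w2}: Kato smoothing, tested on coherent states, bounds the time that a trajectory spends in a ball. In \cite{cjk} the coherent states are carried through collisions by means of \cite{gk}. We observe instead that the bound is uniform over collision-free trajectories, so that Fatou's lemma extends it to all the others. Only the classical flow has to be regularized. For this we use the inversion of momenta that goes back to Sundman and Levi-Civita (see \cite{sm,mo}, and \cite{kn} for another regularization with several centres). That collisions are exceptional is also a classical idea \cite{sa}.

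For ``$1\Rightarrow2$'' we keep the contradiction argument of Lebeau and Burq \cite{le,b}, developed in \cite{je,cj,cjk}. We also take from \cite{cjk} the use of \eqref{tail}. What changes is the treatment of the singularities and of infinity. In \cite{cjk}, an attractive singularity is handled by a dilation commutator and a second semiclassical measure, both in $\R^4$, a repulsive one by a separate argument, and infinity by a symbol constructed in \cite{cj}. Here all three are handled by a multiplier identity in $\R^d$, in the tradition of Morawetz \cite{mor} and Perthame and Vega \cite{pv}. The point is that a virial inequality always holds {\em locally} at a Coulomb singularity, whatever its sign, and that it forbids concentration there.

We use no result of \cite{cjk}, \cite{gk} or \cite{cj}, and no Mourre theory. Besides the basic semiclassical calculus, we quote two textbook theorems: Kato's smoothing theorem and the absence of positive eigenvalues. The second is needed only when $h$ stays away from $0$. We do not recover the additional information that \cite{cjk} gives at trapping energies.

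\section{Preliminaries.}

\subsection{Symbolic calculus away from the singularities.}\label{calculus}

The facts recalled here can be found in \cite[Chapters 4 and 5]{z}. Given a real $a\in C_0^\infty(T^\ast\hat M)$ with Weyl quantization $a_h^w$, choose a real $\beta\in C_0^\infty(\hat M)$ equal to $1$ near $\pi_x\supp a$, and set $\Op(a)=\beta a_h^w\beta$. This operator is self-adjoint and uniformly bounded, and it differs from $a_h^w$ by $O(h^\infty)$ in norm. Near $\supp\beta$, $V$ agrees with a function in $C_0^\infty(\R^d)$. So the usual calculus gives, in operator norm,
\begin{equation}\label{calc}
\begin{split}
(P(h)-\lambda)\Op(a)&=\Op\big((p-\lambda)a\big)+O(h),\\
\tfrac ih\,[P(h),\Op(a)]&=\Op(\{p,a\})+O(h),
\end{split}
\end{equation}
uniformly for bounded $\lambda$ and for $a$ in a bounded subset of $C_0^\infty(T^\ast\hat M)$. The remainders have kernels supported in $\supp\beta\times\supp\beta$, so \eqref{calc} can be tested on sequences bounded in $\rL^2_\loc$. If $(u_n)$ is such a sequence and $h_n\to0$, a subsequence has a {\em semiclassical measure}. This is a nonnegative Radon measure $\mu$ on $T^\ast\hat M$ such that $\langle u_n,\Op(a)u_n\rangle\to\mu(a)$ for all $a$, with $h=h_n$.

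We shall transport symbols only along collision-free arcs. Let $T^-(\ph)<t<T^+(\ph)$, and let $a$ be supported close enough to $\phi^t(\ph)$. Then the functions $a\circ\phi^\tau$, for $\tau$ between $0$ and $t$, form a smooth family in $C_0^\infty(T^\ast\hat M)$, and
\begin{equation}\label{transport}
\partial_\tau(a\circ\phi^\tau)=\{p,a\circ\phi^\tau\}.
\end{equation}

\subsection{A multiplier identity.}

\begin{lemma}\label{multiplier}
Let $X$ be a real vector field and $\psi$ a real function on $\R^d$, both smooth and bounded with all their derivatives. Put $A=2X\cdot\nabla+\dv X-\psi$ and
$Q(\zeta)=2\re\sum_{j,k}(\partial_jX_k)\,\zeta_j\bar\zeta_k-\psi|\zeta|^2$.
Then, for $u\in\rH^2(\R^d)$ and $\lambda\in\R$,
\begin{equation}\label{identity}
\begin{split}
\re\big\langle(P(h)-\lambda)u,Au\big\rangle=\int\Big(Q(h\nabla u)&+\big(\psi(\lambda-V)-X\cdot\nabla V\big)|u|^2\\
&-\tfrac{h^2}{2}\,\Delta(\dv X-\psi)\,|u|^2\Big)\,dx .
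\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By Hardy's inequality both sides are continuous on $\rH^2$, so we may take $u\in C_0^\infty(\R^d)$. With $q=\dv X-\psi$, integration by parts gives
\begin{align*}
\re\langle-\Delta u,2X\cdot\nabla u\rangle&=\int 2\re\sum_{j,k}(\partial_jX_k)\,\partial_ju\,\partial_k\bar u-(\dv X)|\nabla u|^2,\\
\re\langle-\Delta u,qu\rangle&=\int q|\nabla u|^2-\tfrac12(\Delta q)|u|^2,\\
\re\langle(V-\lambda)u,Au\rangle&=\int(V-\lambda)\big(\dv(X|u|^2)-\psi|u|^2\big)
=\int\big(\psi(\lambda-V)-X\cdot\nabla V\big)|u|^2 .
\end{align*}
The last step is valid because $V\in W^{1,1}_\loc(\R^d)$ when $d\geq3$. Multiply the first two lines by $h^2$ and add the third.
\end{proof}

\subsection{Regularization of the classical flow.}

This subsection is used only for ``$2\Rightarrow1$''. For a real $\chi\in C_0^\infty(\R^d)$, the {\em sojourn time} of $\ph$ is
\[\cT_\chi(\ph)=\int_\R\chi(x(t))^2\,dt,\]
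the integral being taken along the broken trajectory. We call $\ph$ {\em collision-free} if $T^\pm(\ph)=\pm\infty$.

\begin{proposition}\label{classical}
Let $\lambda>0$ be a regular value of $p$, and let $\Sigma=p^{-1}(\lambda)$.
\begin{enumerate}
\item The collision-free points are dense in $\Sigma$.
\item Each $\cT_\chi$ is lower semicontinuous on $\Sigma$.
\item If $\ph\in\Sigma$ and $\cT_\chi(\ph)<\infty$ for all $\chi$, then $|x(t)|\to\infty$ as $t\to\pm\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$ {\em A chart at a collision.} Let $s_j$ be attractive. For $y\neq0$ and $\eta\neq0$, set
\[x-s_j=|\eta|^2y-2(y\cdot\eta)\,\eta,\qquad\xi=\eta/|\eta|^2 .\]
This is a diffeomorphism onto $\{x\neq s_j,\ \xi\neq0\}$. It is symplectic, since $(x-s_j)\cdot d\xi=y\cdot d\eta$. Moreover $|x-s_j|=|y||\eta|^2$ and $|x-s_j||\xi|^2=|y|$. Hence, for $|x-s_j|<\delta$ with $\delta$ small,
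\[K:=|x-s_j|\,(p-\lambda)=|y|+f_j(x)+|y||\eta|^2\big(W_j(x)-\lambda\big).\]
The right-hand side is smooth across $\eta=0$, where it equals $|y|+f_j(s_j)+O(|\eta|^2)$. Consider
\[\Sigma_j=\{(y,\eta);\ y\neq0,\ |y||\eta|^2<\delta,\ K=0\}.\]
For small $\delta$, $|y|$ stays between two positive constants on $\Sigma_j$. The part $\{\eta\neq0\}$ of $\Sigma_j$ is identified with $\Sigma\cap\{|x-s_j|<\delta\}$, and there $H_K=|x-s_j|H_p$. The rest is the sphere $\cC_j=\{\eta=0,\ |y|=-f_j(s_j)\}$, on which $\nabla_yK=y/|y|\neq0$. So $\Sigma_j$ is a smooth hypersurface, and $H_K$ is tangent to $\Sigma_j$ but nowhere tangent to $\cC_j$.

$\bullet$ {\em The completed flow.} Gluing the $\Sigma_j$ to $\Sigma$ gives a manifold $\bar\Sigma=\Sigma\sqcup\cC$ of dimension $2d-1$, where $\cC$ is the union of the $\cC_j$. The map $\pi_x$ extends smoothly to $\bar\Sigma$. It is proper, by the bounds on $|y|$ and because $\pi_x\Sigma$ stays away from the repulsive singularities. Choose a function $m(x)$ that equals $|x-s_j|$ near each attractive $s_j$, is smooth and positive elsewhere, and equals $1$ for large $|x|$. Then $m$ and $mH_p$ extend smoothly to $\bar\Sigma$. The flow $\Phi^\sigma$ of $mH_p$ is complete, since $\pi_x$ is proper and the speed is bounded for large $|x|$. Each orbit meets $\cC=\{m=0\}$ at isolated times only.

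$\bullet$ {\em Its orbits are the broken trajectories.} Let $\ph\in\Sigma$, and suppose that $|\pi_x\Phi^\sigma\ph|$ does not tend to infinity as $\sigma\to+\infty$. By properness, $\Phi^{\sigma_k}\ph\to\ph_\infty$ for some $\sigma_k\to+\infty$. If $\chi=1$ on a large enough ball, then
\[\int_{\sigma_k}^{\sigma_k+1}(\chi^2m)(\Phi^\sigma\ph)\,d\sigma\ \longrightarrow\ \int_0^1m(\Phi^\sigma\ph_\infty)\,d\sigma\ >\ 0 .\]
We therefore have the alternative
\begin{equation}\label{alternative}
\lim_{\sigma\to+\infty}|\pi_x\Phi^\sigma\ph|=\infty\qquad\text{or}\qquad
\int_0^\infty(\chi^2m)(\Phi^\sigma\ph)\,d\sigma=\infty\ \text{ for some }\chi,
\end{equation}
and the same for $\sigma\to-\infty$. In either case $\int m\,d\sigma$ diverges, so $t(\sigma)=\int_0^\sigma m(\Phi^{\sigma'}\ph)\,d\sigma'$ is an increasing bijection of $\R$. In the time $t$, the orbit is an integral curve of $H_p$ off $\cC$, and it meets $\cC$ exactly at the collision times. The involution $\xi\mapsto-\xi$ reads $\eta\mapsto-\eta$ in the charts. It reverses $mH_p$, preserves $m$ and fixes every point of $\cC$. So the orbit obeys \eqref{reflect} and is the broken trajectory of $\ph$. In particular,
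\begin{equation}\label{sojourn}
\cT_\chi(\ph)=\int_\R(\chi^2m)(\Phi^\sigma\ph)\,d\sigma .
\end{equation}

$\bullet$ {\em Conclusion.} The points that are not collision-free lie in the image of $\R\times\cC$ under $\Phi$. This image has measure zero, because $\R\times\cC$ has dimension $d<2d-1$. This proves~1. Statement~2 follows from \eqref{sojourn} and Fatou's lemma, and statement~3 from \eqref{sojourn} and \eqref{alternative}.
\end{proof}

\section{From the resolvent bound to non-trapping.}

Here we prove ``$2\Rightarrow1$''. Let $U(t)=\exp(-itP(h)/h)$.

\subsection{Coherent states before a collision.}

Fix $\varphi\in C_0^\infty(\R^d)$ with $\|\varphi\|=1$. To $\ph=(x_0,\xi_0)\in p^{-1}(\lambda)$ we attach the unit vectors
\[e_h(x)=h^{-d/4}\,\varphi\big(h^{-1/2}(x-x_0)\big)\,e^{ix\cdot\xi_0/h}.\]
They satisfy $\langle e_h,\Op(a)e_h\rangle\to a(\ph)$ as $h\to0$ (see \cite[Section 5.1]{z}). For small $h$ they are supported near $x_0$, where $V$ is smooth, and differentiation gives
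\begin{equation}\label{energy}
\|(P(h)-\lambda)e_h\|=O(h^{1/2}).
\end{equation}

\begin{lemma}\label{coherent}
If $\chi\in C_0^\infty(\R^d;\R)$ and $T^-(\ph)<t<T^+(\ph)$, then
\[\liminf_{h\to0}\|\chi\,U(t)e_h\|^2\ \geq\ \chi(x(t))^2 .\]
\end{lemma}

\begin{proof}
Choose $a$ supported so close to $\phi^t(\ph)$ that \eqref{transport} applies, with $0\leq a\leq\chi^2$ and $a(\phi^t(\ph))=\chi(x(t))^2$. For $\tau$ between $0$ and $t$, put
\[F(\tau)=\big\langle U(\tau)e_h,\Op(a\circ\phi^{t-\tau})\,U(\tau)e_h\big\rangle .\]
By \eqref{calc} and \eqref{transport}, $F'=O(h)$ uniformly in $\tau$. Now $F(0)\to\chi(x(t))^2$, while the sharp G\aa rding inequality gives $F(t)\leq\|\chi U(t)e_h\|^2+O(h)$.
\end{proof}

\subsection{Bounding the sojourn times.}

We use Kato's smoothing theorem \cite[Theorems XIII.25 and XIII.30]{rs4} in the following form. {\em Let $H$ be self-adjoint, $\Gamma$ bounded and self-adjoint, and $I$ a compact interval. If $\|\Gamma(H-z)^{-1}\Gamma\|\leq M$ for $\re z\in I$ and $\im z\neq0$, then $\int_\R\|\Gamma e^{-itH}\un_I(H)v\|^2dt\leq2M\|v\|^2$ for all $v$.}

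Assume statement 2 of Theorem~\ref{main}. Let $\lambda\in I_0$, and let $I\subset I_0$ be a compact interval with $\lambda$ in its interior. Multiplication by $\chi\in C_0^\infty(\R^d;\R)$ is bounded from $\rL^2$ to $\rB$ and from $\rB^\ast$ to $\rL^2$. So \eqref{bound} allows us to take $H=P(h)$, $\Gamma=\chi$ and $M=O(h^{-1})$. After rescaling time, we get
\[\int_\R\big\|\chi\,U(t)\,\un_I(P(h))\,e_h\big\|^2dt\ \leq\ C_\chi,\]
where $C_\chi$ depends neither on $h$ nor on $\ph\in p^{-1}(\lambda)$. By \eqref{energy} and the spectral theorem, $\|\un_I(P(h))e_h-e_h\|\to0$. Lemma~\ref{coherent} and Fatou's lemma then give
\begin{equation}\label{free}
\cT_\chi(\ph)\leq C_\chi\qquad\text{for all collision-free }\ph\in p^{-1}(\lambda).
\end{equation}
In particular $p^{-1}(\lambda)$ contains no equilibrium, that is, $\lambda$ is a regular value of $p$. By statements 1 and 2 of Proposition~\ref{classical}, the bound in \eqref{free} holds on all of $p^{-1}(\lambda)$. By statement~3, $p$ is non-trapping at energy $\lambda$. \qed

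\section{From non-trapping to the resolvent bound.}

Here we prove ``$1\Rightarrow2$''. Suppose that $p$ is non-trapping on $I_0$ and that \eqref{bound} fails for some $I$. Then there are $h_n\in\,]0;h_\ast]$, $z_n=\lambda_n+i\varepsilon_n$ with $\lambda_n\in I$, and $u_n\in\rH^2(\R^d)$ such that
\begin{equation}\label{sequence}
\|u_n\|_{\rB^\ast}=1,\qquad v_n:=(P(h_n)-z_n)u_n,\qquad\|v_n\|_{\rB}=o(h_n).
\end{equation}
We may assume that $\lambda_n\to\lambda\in I$ and $h_n\to h_\infty\in[0;h_\ast]$. We set
\[g_n=(P(h_n)-\lambda_n)u_n=v_n+i\varepsilon_nu_n .\]
All constants below are independent of $n$.

\subsection{Outline and conclusion of the proof.}

\begin{lemma}\label{basic}
We have $\varepsilon_n\|u_n\|^2=o(h_n)$ and $\|g_n\|=o(h_n)$. Moreover, if $0<\delta<1$ and $\un_\delta$ is the indicator function of $\{\dist(x,\cS)>\delta\}$, then
\[\|\un_\delta\,h_n\nabla u_n\|_{\rB^\ast}\leq C_\delta,\qquad
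\|\un_\delta\,h_n\nabla u_n\|\leq C_\delta\|u_n\| .\]
\end{lemma}

\begin{proof}
We have $|\varepsilon_n|\|u_n\|^2=|\im\langle u_n,v_n\rangle|\leq\|v_n\|_\rB$. Since $\|u_n\|\geq1$, this gives the first two claims. Let $\Omega\subset\{\dist(x,\cS)>\delta\}$ and let $\Omega'$ be its $\delta/2$-neighbourhood. By mollification we find $\psi$ with $\un_\Omega\leq\psi\leq\un_{\Omega'}$, whose derivatives have bounds depending only on $\delta$. Then \eqref{identity} with $X=0$ yields
\[\|h_n\nabla u_n\|_\Omega^2\ \leq\ C_\delta\|u_n\|_{\Omega'}^2+\|g_n\|^2 .\]
Take for $\Omega$ the set $\{\dist(x,\cS)>\delta\}$, and then its intersection with each $c_k$.
\end{proof}

The next two estimates hold without the non-trapping condition. We derive them from Lemma~\ref{multiplier} in Subsections~\ref{near} and~\ref{far}.

\begin{proposition}\label{virial}
For every $R>0$,
\[\sup_n\int_{|x|<R}\Big(|h_n\nabla u_n|^2+\frac{|u_n|^2}{\dist(x,\cS)}\Big)\,dx\ <\ \infty .\]
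\end{proposition}

\begin{proposition}\label{infinity}
There are $k_0$, $C$ and a sequence $\alpha_n\to0$ such that
\[2^{-k}\|u_n\|_{c_k}^2\ \leq\ \alpha_n+C\,h_n^2\,4^{-k}\qquad\text{for all $n$ and all }k\geq k_0 .\]
\end{proposition}

By Proposition~\ref{infinity}, there is a $k_1$ such that $2^{-k}\|u_n\|^2_{c_k}\leq1/2$ for all $k\geq k_1$ and all large $n$. Since $\|u_n\|_{\rB^\ast}=1$, it follows that $\|u_n\|_{\{|x|\leq2^{k_1}\}}\geq1$ for large $n$. To reach a contradiction, we show that a subsequence of $(u_n)$ tends to $0$ in $\rL^2_\loc(\R^d)$.

\medskip\noindent
\underline{First case}: $h_\infty=0$. Pass to a subsequence with a semiclassical measure $\mu$ on $T^\ast\hat M$. Testing \eqref{calc} on $u_n$ and using $\|g_n\|=o(h_n)$, we find
\[\mu\big((p-\lambda)a\big)=0,\qquad\mu(\{p,a\})=0\qquad\text{for all }a\in C_0^\infty(T^\ast\hat M).\]
Thus $\supp\mu\subset p^{-1}(\lambda)$. By Proposition~\ref{infinity}, $\mu$ vanishes over $\{|x|>2^{k_0}\}$. Let $\ph\in p^{-1}(\lambda)$. By \eqref{tail}, there is a $t\in\,]T^-(\ph);T^+(\ph)[$ with $|x(t)|>2^{k_0}$. Take $a\geq0$ equal to $1$ at $\phi^t(\ph)$ and with small support. By \eqref{transport}, $\mu(a\circ\phi^t)=\mu(a)=0$, so $\ph\notin\supp\mu$. Hence $\mu=0$.

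Let $\beta\in C_0^\infty(\hat M)$, and let $\theta\in C_0^\infty(\R^d;[0;1])$ equal $1$ on $\{|\xi|\leq L\}$. As $\mu=0$, we have $\|\theta(h_nD)\beta u_n\|\to0$. On the other hand,
\[\|(1-\theta(h_nD))\beta u_n\|\leq L^{-1}\|h_n\nabla(\beta u_n)\|\leq C_\beta L^{-1}.\]
Since $L$ is arbitrary, $u_n\to0$ in $\rL^2_\loc(\hat M)$. Finally, by Proposition~\ref{virial}, the integral of $|u_n|^2$ over $\{\dist(x,\cS)<\delta\}$ is at most $C\delta$ for $\delta<1$. So $u_n\to0$ in $\rL^2_\loc(\R^d)$.

\medskip\noindent
\underline{Second case}: $h_\infty>0$. By Proposition~\ref{virial}, $(u_n)$ is bounded in $\rH^1_\loc(\R^d)$. So a subsequence converges in $\rL^2_\loc(\R^d)$ to some $u\in\rH^1_\loc(\R^d)$. Since $V\in\rL^2_\loc$, we have $(-h_\infty^2\Delta+V-\lambda)u=0$ in the sense of distributions. By Proposition~\ref{infinity}, $\|u\|^2_{c_k}\leq C2^{-k}$ for $k\geq k_0$, so $u\in\rL^2$. Then $Vu\in\rL^2$ by Hardy's inequality, and therefore $u\in\rH^2$.

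We now quote the Kato--Agmon--Simon theorem (\cite[Theorem XIII.58]{rs4}; see also \cite{fh}): {\em if $V$ is smooth on the connected set $\hat M$, and $V$ and $x\cdot\nabla V$ tend to $0$ at infinity, then $P(h)$ has no positive eigenvalue.} Hence $u=0$.

\medskip
Both cases give the contradiction. It remains to prove the two propositions.

\subsection{The estimate at the singularities.}\label{near}

\begin{proof}[Proof of Proposition~\ref{virial}]
By Lemma~\ref{basic}, it is enough to work near one singularity $s_j$. Write $r=|x-s_j|$ and $f=f_j(s_j)$. By \eqref{sing},
\[V=\frac fr+O(1),\qquad (x-s_j)\cdot\nabla V=-\frac fr+O(1).\]
Let $\chi\in C_0^\infty(\R^d;\R)$ equal $1$ on $\{r\leq\delta\}$ and vanish for $r\geq2\delta$, with $\delta$ small. We apply \eqref{identity} to $u_n$, with
\[X=\chi(x)\,(x-s_j),\qquad\psi=\kappa\chi,\qquad
\kappa=\begin{cases}1/2&\text{if }f>0,\\ 3/2&\text{if }f<0.\end{cases}\]
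For either sign, $2-\kappa\geq1/2$ and $(1-\kappa)f=|f|/2$. So on $\{r\leq\delta\}$ the integrand is
\[(2-\kappa)|h_n\nabla u_n|^2+\Big(\frac{(1-\kappa)f}{r}+O(1)\Big)|u_n|^2
\ \geq\ \frac12|h_n\nabla u_n|^2+\frac{|f|}{2r}|u_n|^2-C|u_n|^2 .\]
The integral over $\{\delta<r<2\delta\}$ is $O(1)$, by Lemma~\ref{basic}. By the same lemma, the left-hand side of \eqref{identity} is at most
\[h_n^{-1}\|g_n\|\,\|h_nAu_n\|\ \leq\ C\big(1+\|h_n\nabla u_n\|_{\{r\leq\delta\}}\big).\]
Hence $E_n=\int_{r\leq\delta}(|h_n\nabla u_n|^2+|u_n|^2/r)\,dx$, which is finite, satisfies $E_n\leq C(1+E_n^{1/2})$. So $(E_n)$ is bounded.
\end{proof}

\subsection{The estimate at infinity.}\label{far}

\begin{proof}[Proof of Proposition~\ref{infinity}]
Let $w(r)=\exp(-(r-1)^{-\rho})$ for $r>1$ and $w(r)=0$ for $r\leq1$. This function is smooth, $0\leq w\leq1$, and $w^{(\ell)}(r)=O(r^{-\ell})$ for every $\ell$. As $\rho\leq1$,
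\begin{equation}\label{weight}
\min\big(w'(r),\,w(r)/r\big)\ \geq\ \rho\,r^{-1-\rho}w(r)\qquad\text{for }r>0 .
\end{equation}
Let $R=2^{k-2}\geq R_0$ and $r=|x|/R$. We apply \eqref{identity} to $u_n$, with
\[X=w(r)\,\frac{x}{|x|},\qquad\psi=R^{-1}\rho\,r^{-1-\rho}w(r).\]
Both are supported in $\{|x|\geq R\}$. The constants below do not depend on $R$.

$\bullet$ The Jacobian matrix of $X$ is symmetric, with eigenvalues $w'(r)/R$ and $w(r)/(Rr)$. By \eqref{weight} both are at least $\psi\geq0$. So $Q\geq0$.

$\bullet$ By \eqref{decay}, $|\psi V|+|X\cdot\nabla V|\leq CR^{-\rho}\psi$. Also $\lambda_n\geq\min I>0$, and $\psi\geq c/R$ on $c_k=\{2<r\leq4\}$ for some $c>0$. So, for $k\geq k_0$ with $k_0$ large, and for some $c'>0$,
\[\psi(\lambda_n-V)-X\cdot\nabla V\ \geq\ \tfrac12\lambda_n\psi\ \geq\ c'\,2^{-k}\,\un_{c_k}.\]

$\bullet$ By scaling, $|\Delta(\dv X-\psi)|\leq C|x|^{-3}$. Since $\|u_n\|_{\rB^\ast}=1$, the last term of \eqref{identity} is bounded in absolute value by
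\[Ch_n^2\int_{|x|\geq R}|x|^{-3}|u_n|^2\,dx\ \leq\ C\,h_n^2\,4^{-k}.\]

$\bullet$ The function $h_nAu_n$ is supported in $\{|x|\geq R_0\}$ and is bounded pointwise by $C(|h_n\nabla u_n|+|u_n|)$. So Lemma~\ref{basic} gives $\|h_nAu_n\|_{\rB^\ast}\leq C$ and $\|h_nAu_n\|\leq C\|u_n\|$. Writing $g_n=v_n+i\varepsilon_nu_n$, we obtain
\[|\langle g_n,Au_n\rangle|\ \leq\ C\,h_n^{-1}\big(\|v_n\|_{\rB}+|\varepsilon_n|\,\|u_n\|^2\big).\]
The right-hand side is independent of $k$, and it tends to $0$ by \eqref{sequence} and Lemma~\ref{basic}.

Inserting these four estimates in \eqref{identity} proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
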